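\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Convergence of time-fractional gradient flows]{On the {\L}ojasiewicz--Simon theorem for time-fractional gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every relatively compact trajectory of a time-fractional gradient flow with an analytic energy converges to a single equilibrium, for every order $\alpha\in(0,1)$. This covers bounded solutions of semilinear subdiffusion equations with analytic nonlinearities in all dimensions, as well as the time-fractional Allen--Cahn and Cahn--Hilliard equations.

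The usual gradient inequality cannot give this result: we construct a smooth energy which satisfies it with the best exponent and has a bounded trajectory without a limit. The reason is that the initial datum remains in the equation as a source term. Our proof rests on a second gradient inequality which contains that datum. The rate of convergence is a negative power of $\log t$, and logarithmic rates occur even for polynomial energies in the plane.
\end{abstract}

\maketitle

\section{Introduction}

We prove convergence to equilibrium for the time-fractional gradient flow
\begin{equation}\label{flow}
\partial_t^\alpha(u-u_0)+\E'(u)=0,\qquad t>0,\quad 0<\alpha<1,
\end{equation}
with an analytic energy $\E$. The energy need not be convex, and its critical points may be degenerate and form continua.

For $\alpha=1$ this is the theorem of {\L}ojasiewicz~\cite{Lo} in finite dimensions and of Simon~\cite{Si} for parabolic equations. There analyticity is used only to obtain the gradient inequality
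\begin{equation}\label{loj}
|\E(v)-\E(\phi)|\le C\|\E'(v)\|^{1+\delta}\quad\text{for $v$ near $\phi$},
\end{equation}
with some $\delta\in(0,1]$. The method has been adapted to equations with memory, see for instance~\cite{CF}. The closest result is due to Vergara and Zacher~\cite{VZ08}. They deduce convergence from~\eqref{loj} for finite-dimensional equations of fractional order, for a class of kernels whose model is $t^{-\alpha}e^{-\omega t}$ with $\omega>0$. Equation~\eqref{flow} corresponds to $\omega=0$. In that case one has linearized stability~\cite{VZ17}, results for convex energies~\cite{LL}, the bound $\E(u(t))\le\E(u_0)$ from~\cite{TYZ}, and decreasing energies with a history term~\cite{FKW}. To our knowledge the convergence problem for general analytic energies has been open even in finite dimensions.

Our starting point is an idea of Dier, Kemppainen, Siljander and Zacher~\cite{DKSZ}. They showed that a time-fractional equation feels its initial datum at all later times, in the way an elliptic equation feels a source. This destroys the parabolic Harnack inequality, and the inequality is recovered once a potential of $u_0$ is included in it. See~\cite{RZ} for later work in one dimension. We find the same pattern in the convergence problem. If $\lambda=t^{-\alpha}/\Gamma(1-\alpha)$, then~\eqref{flow} reads
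\begin{equation}\label{split}
\lambda^{-1}\E'(u)+u-u_0=\xi,
\end{equation}
where $\xi$ involves only increments of $u$ over $(0,t)$. The force $\lambda(u_0-u)$ is not integrable in time, and it keeps moving the solution along the set of equilibria. Inequality~\eqref{loj} says nothing about this motion, and we show that it does not imply convergence. For analytic energies, however, the left hand side of~\eqref{split} satisfies a gradient inequality of its own, uniformly as $\lambda\to0$. This second inequality yields the theorem.

Equations of the form~\eqref{flow} include reaction--subdiffusion equations and time-fractional phase-field models. We refer to~\cite{GW,Za} for the general theory and to~\cite{DYZ,TYZ} for the phase-field equations.

\section{Preliminaries and main results}

\subsection{Notations and definitions}

We write $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and denote by $*$ the convolution on the half-line, so that $\partial_t^\alpha v=\partial_t(g_{1-\alpha}*v)$. By $a\lesssim b$ we mean $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. Constants never depend on the running time $t$.

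We treat the more general equation
\begin{equation}\label{eq}
\partial_t\big(k*(u-u_0)\big)+\E'(u)=0,
\end{equation}
where $k\in C^2(0,\infty)$ is positive and, for some $\nu\in(0,1)$,
\begin{equation}\label{K}
\nu\le-\frac{tk'(t)}{k(t)}\le1-\nu,\qquad k(t)k''(t)\ge(1+\nu)k'(t)^2,\qquad t>0.
\end{equation}
This holds for $g_{1-\alpha}$ and for finite positive combinations of such kernels. Indeed, in that case $-tk'/k$ and $t^2k''/k$ are averages, with the same weights, of $\alpha$ and of $\alpha(\alpha+1)\ge2\alpha^2$. Put $\gamma=|k'|/k$. By~\eqref{K}, $\gamma$ is decreasing and $\gamma\sim1/t$. Moreover, $t^\nu k$ is nonincreasing and $t^{1-\nu}k$ is nondecreasing, whence $\int_0^tk\le tk(t)/\nu$.

Let $X$ be a real Banach space and let $V,H$ be Hilbert spaces with continuous dense embeddings $X\subset V\subset H$, the second being compact. The norm and inner product of $H$ carry no index. We identify $H$ with a subspace of $V^*$, whose norm is $\|\cdot\|_*$. We impose the following conditions on $\E\in C^2(X)$.
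\begin{itemize}
\item[(E1)] For $v\in X$ the forms $\E'(v)$ and $\E''(v)$ extend boundedly to $V$, and $\E''\colon X\to\mathcal L(V,V^*)$ is locally Lipschitz. For each $v$ there are $c,C>0$ with $\E''(v)[h,h]\ge c\|h\|_V^2-C\|h\|^2$.
\item[(E2)] The gradient $G$, defined by $(G(v),h)_V=\E'(v)h$, is a real analytic map from $X$ to $X$. At every equilibrium $\phi$, that is, whenever $\E'(\phi)=0$, the operator $G'(\phi)$ is Fredholm of index zero on $X$.
\end{itemize}
If $X=V=H=\R^n$, then (E1) holds for all smooth $\E$, and (E2) says that $\E$ is analytic.

A \emph{solution} of~\eqref{eq} on $[0,T)$ is a function $u\in C([0,T);X)$ with $u(0)=u_0$ and $k*(u-u_0)+1*\E'(u)=0$ in $V^*$. We set $u(t)=u_0$ for $t<0$ and
\[
q(v)=\tfrac12\|v-u_0\|^2 .
\]

We recall the solution formula for $\partial_t^\alpha(v-v_0)+Av=f$, where $-A$ generates an exponentially stable analytic semigroup, see~\cite{GW}. It reads $v=Sv_0+R*f$ with
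\[
S(t)=\int_0^\infty\Phi_\alpha(s)e^{-st^\alpha A}\,ds,\qquad
R(t)=\alpha t^{\alpha-1}\int_0^\infty s\,\Phi_\alpha(s)e^{-st^\alpha A}\,ds,
\]
where the Wright function $\Phi_\alpha$ is a bounded probability density. Hence, for $0\le\beta<1$,
\begin{equation}\label{smoothing}
\|A^\beta S(t)\|\lesssim t^{-\alpha\beta},\qquad
\int_0^\infty\|A^\beta R(t)\|\,dt\le\int_0^\infty\|A^\beta e^{-\tau A}\|\,d\tau<\infty .
\end{equation}
If $A$ is a positive number, then $R\ge0$, $S+A(1*R)=1$, and $S(t)=E_\alpha(-At^\alpha)\sim(1+At^\alpha)^{-1}$, where $E_\alpha$ is the Mittag-Leffler function.

\subsection{The energy identity}

For a function $v$ which is constant on $(-\infty,0]$, put $\cD v=\partial_t(k*(v-v(0)))$ for $t>0$ and $\cD v=0$ for $t<0$. Let $v_\eps$ be the convolution of $v$, over the whole line, with a standard mollifier supported in $(0,\eps)$. The operator $\cD$ commutes with delays and hence with this mollification. For smooth $v$ an integration by parts gives
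\begin{equation}\label{marchaud}
\cD v(t)=\int_0^\infty\big(v(t)-v(t-r)\big)|k'(r)|\,dr .
\end{equation}
By mollification, \eqref{marchaud} holds a.e.\ for every continuous $v$ for which the integral converges absolutely in $L^1_{loc}$. The part $r>t$ of the integral equals $k(t)(v(t)-v(0))$, which is the source term in~\eqref{split}.

For a solution $u$ let $\eta(t,r)=u(t)-u(t-r)$ and
\[
W(t)=\E(u_0)-\frac12\int_0^t\int_0^\infty\|\eta(\tau,r)\|^2k''(r)\,dr\,d\tau .
\]
We shall see that $W$ is an energy with history, of the kind used in~\cite{Da,FKW}. We separate the contribution of $u_0$ and divide by its size $k(t)$. Given a reference level $e_*\in\R$, define for $t>0$
\begin{gather*}
\cL=\frac{W-e_*}{k},\qquad P=\frac{\E(u)-e_*}{k},\qquad \xi=\frac{\E'(u)}{k}+u-u_0,\qquad \bar u(t)=\frac1t\int_0^tu,\\
M(t)=\frac1{2k(t)}\int_0^t\|\eta(t,r)\|^2|k'(r)|\,dr,\qquad
D(t)=\frac1{2|k'(t)|}\int_0^t\|\eta(t,r)\|^2k''(r)\,dr .
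\end{gather*}

\begin{lemma}\label{energy}
Assume \eqref{K} and {\rm(E1)}, and let $u$ be a solution on $[0,T)$. Then $W$ is finite, and the following statements hold with constants depending only on $\nu$.
\begin{itemize}
\item[(i)] $P+q(u)+M\le\cL$ for all $t\in(0,T)$, with equality a.e. In particular, $\E(u)\le W\le\E(u_0)$.
\item[(ii)] For a.e.\ $t$, formula \eqref{marchaud} holds for $u$, the integral converging absolutely in $L^1_{loc}([0,T);H)$, and
\[
\cL'\le\gamma\big(P-\tfrac\nu2D\big),\qquad M\le D,\qquad\|\xi\|^2\lesssim D .
\]
\item[(iii)] For all $t\in(0,T)$ we have $t\bar u'=u-\bar u$ and
\[
\|u(t)-\bar u(t)\|^2\lesssim\min\Big\{M(t),\ \int_{t/2}^tD(\tau)\frac{d\tau}\tau\Big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $T_1<T$ and put $f=-\E'(u)\chi_{(0,T)}$, so that $\cD u=f$. Let $v$ be smooth and vanish for $t\le0$. By~\eqref{marchaud}, $(\cD v,v)\ge\frac12\cD\|v\|^2$, and therefore
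\[
\int_0^{T_1}e^{-\Lambda t}\langle\cD v,v\rangle\,dt\ge c_\Lambda\int_0^{T_1}e^{-\Lambda t}\|v\|^2dt,\qquad c_\Lambda=\frac12\int_0^\infty(1-e^{-\Lambda r})|k'(r)|\,dr .
\]
Here $c_\Lambda\to\infty$ as $\Lambda\to\infty$. By mollification the inequality also holds for $v=u-u(\cdot-h)$, which satisfies
\[
\cD v=-\big[\E'(u)-\E'(u(\cdot-h))\big]-\chi_{(0,h)}\E'(u_0).
\]
The constants in (E1) are uniform near the compact set $u([0,T_1])$. For small $h$ the bracket thus has $V^*$-norm at most $C\|v\|_V$, and its value on $v$ is at least $c\|v\|_V^2-C\|v\|^2$. Taking $\Lambda$ large we obtain
\[
\int_0^{T_1}\|u-u(\cdot-h)\|_V^2\,dt\le C\int_0^h\|u-u_0\|_V\,dt=o(h).
\]
This allows a commutator argument as in~\cite{CET}. On $(0,T_1)$ we get $\|u_\eps'\|_{L^2(V)}=o(\eps^{-1/2})$ and
\[
\|\E'(u_\eps)+f_\eps\|_{L^2(V^*)}\le\|\E'(u_\eps)-\E'(u)\|_{L^2(V^*)}+\|f_\eps-f\|_{L^2(V^*)}=O(\eps^{1/2}).
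\]

Let $\cM[v](t)$ and $\cN[v](t)$ be the integrals of $\frac12\|v(t)-v(t-r)\|^2$ over $r>0$ against $|k'|$ and $k''$, respectively. For smooth $v$, differentiation in $t$ and integration by parts in $r$ give $\cM[v]'=(\cD v,v')-\cN[v]$. Consequently,
\[
\E(u_\eps(t))+\cM[u_\eps](t)+\int_0^t\cN[u_\eps]-\E(u_0)=\int_0^t\langle\E'(u_\eps)+f_\eps,u_\eps'\rangle\longrightarrow0 .
\]
Fatou's lemma shows that $\E(u)+\cM[u]\le W$ for every $t$. By Jensen's inequality, $\cM[u_\eps]\le(\cM[u])_\eps$ and $\int_0^t\cN[u_\eps]\le\int_0^t\cN[u]$, so equality holds at the Lebesgue points of $\cM[u]$. Splitting the integrals at $r=t$ gives
\[
\cM[u]=k\,(q(u)+M),\qquad\cN[u]=|k'|\,(q(u)+D),
\]
and (i) follows.

(ii) For $r\le t$ we have $k''(r)\ge(1+\nu)\gamma(t)|k'(r)|$, so $D\ge(1+\nu)M$. By (i),
\[
\cL'=-\gamma(q(u)+D)+\gamma\cL=\gamma(P+M-D)\le\gamma\big(P-\tfrac\nu2D\big)\quad\text{a.e.}
\]
Since $k'^2\le kk''$, the Cauchy--Schwarz inequality gives
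\[
\Big(\int_0^t\|\eta(t,r)\|\,|k'(r)|\,dr\Big)^2\le2|k'(t)|D(t)\int_0^tk\lesssim k(t)^2D(t).
\]
The middle expression is integrable on $(0,T_1)$. Hence~\eqref{marchaud} applies to $u$. It shows that $k\xi=-\int_0^t\eta\,|k'|\,dr$, and the bound for $\xi$ follows.

(iii) We have $\|u-\bar u\|^2\le t^{-1}\int_0^t\|\eta\|^2dr\le2M/(t\gamma)$. For the other bound, let $\ell_j=2^{-j}t$ and let $m_j$ be the mean of $u$ over $[t-\ell_j,t]$. Then $m_0=\bar u(t)$ and $m_j\to u(t)$. For $r\le\ell_j$ we have $k''(r)\gtrsim k(\ell_j)\ell_j^{-2}$. Comparing the two halves of the interval, we find
\begin{align*}
\|m_{j+1}-m_j\|^2&\le\ell_j^{-2}\int_{t-\ell_j/2}^t\int_{t-\ell_j}^{t-\ell_j/2}\|u(\tau)-u(\tau')\|^2d\tau'd\tau\\
&\lesssim\frac1{k(\ell_j)}\int_{t/2}^t|k'|D\,d\tau\lesssim2^{-j\nu}\int_{t/2}^tD\,\frac{d\tau}\tau .
\end{align*}
It remains to sum the square roots.
\end{proof}

\subsection{Main results}

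We begin with the obstruction. Suppose that an energy on $\R^n$ satisfies
\begin{equation}\label{PL}
0\le2\E\le|\nabla\E|^2\quad\text{everywhere}.
\end{equation}
This is a global form of~\eqref{loj} with the best exponent. For $\alpha=1$ it makes every trajectory converge exponentially fast. For $\alpha<1$ there may be no limit at all.

\begin{theorem}\label{nolimit}
Let $\alpha\in(0,1)$. There is $\E\in C^\infty(\R^3)$ satisfying~\eqref{PL} such that the solution of~\eqref{flow} with $u_0=0$ is global and bounded, but does not converge as $t\to\infty$.
\end{theorem}

Thus a theorem based on~\eqref{loj} alone, like that of~\cite{VZ08}, cannot hold for the kernel $g_{1-\alpha}$. A second example shows that algebraic rates cannot be expected for analytic energies.

\begin{theorem}\label{slow}
Let $\alpha\in(0,1)$ and
\[
\E(x,y)=\frac12\Big(\frac85-\frac x2-\frac{x^5}{10}-y\Big)^2,
\]
which satisfies~\eqref{PL}. The solution of~\eqref{flow} with $u_0=0$ converges to $(1,1)$, and $|u(t)-(1,1)|\gtrsim(\log t)^{-1/2}$ for $t\ge2$.
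\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{K}, {\rm(E1)} and {\rm(E2)}. Let $u$ be a solution of~\eqref{eq} on $[0,\infty)$ whose range is relatively compact in $X$. Then $u(t)$ converges in $X$ to an equilibrium $\phi$, and there is $\rho>0$ with
\[
\|u(t)-\phi\|\lesssim(\log t)^{-\rho},\qquad t\ge2 .
\]
Moreover, if $Y$ is a continuous map from a neighborhood of $\phi$ in $X$ to $V$ with $\E'(v)Y(v)\equiv0$, then
\begin{equation}\label{select}
(\phi-u_0,Y(\phi))=0 .
\end{equation}
\end{theorem}

In particular, every bounded solution converges if $\E$ is an analytic function on $\R^n$. Relation~\eqref{select} shows how the limit remembers the initial datum: $\phi-u_0$ is orthogonal to every infinitesimal symmetry of the energy at $\phi$.

\begin{corollary}\label{pde}
Let $\alpha\in(0,1)$ and let $\Omega\subset\R^d$ be a bounded smooth domain.
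\begin{itemize}
\item[(a)] Let $f\colon\R\to\R$ be real analytic, let $V$ be $H_0^1(\Omega)$ or $H^1(\Omega)$, and let $u_0\in X=V\cap C(\overline\Omega)$. Every solution of
\[
\partial_t^\alpha(u-u_0)-\Delta u+f(u)=0
\]
with the corresponding Dirichlet or Neumann condition which is bounded on $(0,\infty)\times\Omega$ converges in $X$ to a stationary solution. For the Allen--Cahn nonlinearity $f(u)=u^3-u$ this applies to every $u_0\in X$.
\item[(b)] Let $d\le3$ and $u_0\in H^1(\Omega)$. The solution of the Cahn--Hilliard equation
\[
\partial_t^\alpha(u-u_0)=\Delta\mu,\qquad\mu=-\Delta u+u^3-u,
\]
with Neumann conditions for $u$ and $\mu$ is global and converges in $H^1(\Omega)$ to a stationary solution.
\end{itemize}
\end{corollary}

The main tool is the second inequality in the next theorem. The first one is the usual {\L}ojasiewicz--Simon inequality~\cite{Ch,Si}.

\begin{theorem}\label{gradient}
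Assume {\rm(E1)} and {\rm(E2)}, and let $u_0,\phi\in X$. There are $\delta\in(0,1)$ and a neighborhood of $\phi$ in $X$ such that, for all $v$ in this neighborhood and all $\lambda>0$,
\begin{align}
|\E(v)-\E(\phi)|&\lesssim\|\E'(v)\|_*^{1+\delta},\label{first}\\
|q(v)-q(\phi)|&\lesssim\|\lambda^{-1}\E'(v)+v-u_0\|_*^{1+\delta}+\lambda^\delta ,\label{second}
\end{align}
with constants independent of $v$ and $\lambda$.
\end{theorem}

\begin{remark}
(i) We do not use, or assert, that $\E(u(t))$ is monotone.

(ii) The term $k(t)(u-u_0)$ resembles a vanishing Tikhonov regularization. For convex energies such terms are known to select a particular minimizer~\cite{AC}.

(iii) Condition~\eqref{K} excludes the logarithmically decaying kernels of ultraslow diffusion, about which we make no claim.
\end{remark}

\section{The counter-examples}

In this section $k=g_{1-\alpha}$. In both examples the equilibria form a graph, and the slow motion along it is driven by the restriction of $q$ to the graph. In the first example we make this restriction an infinitely long, flat valley. Such functions are familiar from smooth counter-examples for $\alpha=1$, see~\cite{PM}. Here the valley lies in the distance to $u_0$, while the energy is nondegenerate.

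\begin{proof}[Proof of Theorem~\ref{nolimit}]
Write $u=(x,y)\in\R^2\times\R$ and $\zeta=1/\pi-x_1$. For $\zeta>0$ and a parameter $\eps\in[0,1]$ put
\[
A=A(\zeta)=e^{-1/\zeta},\qquad w=x_2-\sin(1/\zeta),\qquad\psi(x)=Aw^2+\eps A^3 ,
\]
and put $A=\psi=0$ for $\zeta\le0$. Then $\psi$ is smooth. Take $\chi\in C_c^\infty(B_3(0))$ with $\chi=1$ on $B_2(0)$, and define
\[
z(x)=\chi(x)\big(9-|x|^2+2\psi(x)\big)^{1/2},\qquad\E(x,y)=\tfrac12(y-z(x))^2 .
\]
This energy satisfies~\eqref{PL}. Since $\partial_t^\alpha y+y=z(x)$, we have $|y|\le\sup|z|$. Thus $\nabla\E(u)$ stays bounded and the solution is global. All constants below are independent of $\eps$.

\medskip\noindent\textbf{A Lyapunov function.}
We use Lemma~\ref{energy} with $e_*=0$ and put $\Theta=D+k$. The components of $\xi$ are
\[
\xi_x=x-\frac{y-z}k\nabla z,\qquad\xi_y=y+\frac{y-z}k .
\]
Hence $|y-z|\lesssim k(1+\sqrt D)$ and $P\lesssim k(1+D)$ a.e. Where $|x|\le2$ we also have
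\begin{gather*}
\xi_x+\xi_y\nabla z=\nabla\psi+(y-z)\nabla z,\\
P+q(u)-\frac92-\psi=\frac{(y-z)^2}{2k}+\frac{(y-z)(y+z)}2\ge-Ck .
\end{gather*}
Let $\cG=\cL-\frac92+C_0k$. If $C_0$ and $t_*$ are large, then for $t\ge t_*$ with $|x(t)|\le2$ we obtain
\begin{equation}\label{lyap}
\psi+M+k\le\cG,\qquad\cG\le\psi+C\Theta,\qquad|\nabla\psi|^2\lesssim\Theta\lesssim-t\cG' .
\end{equation}
The first inequality holds at every such time and the others hold a.e.

Let $\eps_1>0$ be a small constant, to be fixed below. If $\eps=0$, then $\nabla z(0)=0$, so $x\equiv0$ and $\psi\equiv0$ along the solution. By~\eqref{lyap}, $\cG\lesssim-t\cG'$, whence $\cG\to0$. Choose $t_0\ge t_*$ with $\cG(t_0)<\eps_1A(1/\pi)^2$. As $\eps\to0$, the solutions converge uniformly on $[0,t_0]$, and $W(t_0)$ is upper semicontinuous by Fatou's lemma. We may therefore fix $\eps\in(0,\eps_1/2)$ such that
\[
|x(t_0)|<2,\qquad0<\zeta(t_0)\le\tfrac13,\qquad\cG(t_0)\le\eps_1A(\zeta(t_0))^2 .
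\]
From now on we work on the largest interval $I$ starting at $t_0$ on which $|x|\le2$.

\medskip\noindent\textbf{The solution stays in the valley.}
Suppose that $\cG\ge2\eps A^3$ on $[t_1,t_2]\subset I$, that $\zeta_1=\zeta(t_1)\in(0,\frac12]$, and that $\cG(t_1)\le\eps_1A_1^2$, where $A_1=A(\zeta_1)$. We claim that
\begin{equation}\label{trap}
|\zeta-\zeta_1|\le\zeta_1^2/4\quad\text{on }[t_1,t_2].
\end{equation}
As long as this bound holds, $A\sim A_1$. Since $\partial_2\psi=2Aw$, \eqref{lyap} gives
\[
\cG\le2Aw^2+2C\Theta\lesssim\Theta/A_1,\qquad\text{and so}\qquad-t\big(\sqrt{\cG}\big)'\gtrsim\sqrt{A_1\Theta}.
\]
By Lemma~\ref{energy}(iii) and $M\le\min\{\cG,\Theta\}$,
\[
|u(t)-u(t_1)|\lesssim\int_{t_1}^t\sqrt\Theta\,\frac{d\tau}\tau+\sqrt{\cG(t_1)}\lesssim\sqrt{\eps_1A_1}\lesssim\sqrt{\eps_1}\,\zeta_1^2 .
\]
For small $\eps_1$ this improves the bound in~\eqref{trap}, and the claim follows by continuity.

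Call $t\in I$ good if $\cG\le2\eps A^3$ at that time. The good times form a closed set. At a good time $\zeta>0$, because $\cG>0$, and $\cG\le\eps_1A^2$. By~\eqref{trap}, $\zeta\le13/36$ at the first good time. At all later times $\eps A^3\le\cG\le2\eps A(13/36)^3$, which forces $\zeta\le\frac12$. If $t\in I$ is not good, we apply~\eqref{trap} from the last good time before $t$, or from $t_0$ if there is none. Altogether, on $I$,
\[
0<\zeta\le\tfrac9{16},\qquad Aw^2\le\cG\lesssim\eps_1A^2 .
\]
For small $\eps_1$ this gives $|w|\le\frac12$. Thus $|x_1|\le1/\pi$ and $|x_2|\le\frac32$. It follows that $I=[t_0,\infty)$ and that $u$ is bounded.

\medskip\noindent\textbf{There is no limit.}
Suppose that $x(t)\to x_\infty$. By~\eqref{lyap}, $|\nabla\psi|^2/t$ is integrable at infinity, so $\nabla\psi(x_\infty)=0$. But $\psi$ has no critical point with $\zeta>0$: there $\partial_2\psi=0$ implies $w=0$, and then $\partial_1\psi=-3\eps A^3/\zeta^2\ne0$. Hence $\zeta(t)\to0$ through positive values. Since $\zeta$ is continuous and $|w|\le\frac12$, the function $x_2$ takes values $\ge\frac12$ and values $\le-\frac12$ at arbitrarily large times. This is a contradiction.
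\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
Put $z(x)=\frac85-\frac x2-\frac{x^5}{10}$, $b(x)=-z'(x)=\frac12(1+x^4)$ and $p=z(x)-y$. The equation reads
\begin{equation}\label{xy}
x=g_\alpha*\big(b(x)p\big),\qquad y=g_\alpha*p .
\end{equation}
As long as $p>0$ and $x<1$, we have $0\le x\le y$ and $b(x)\le1$. The function $(x,y)\mapsto z(x)-y$ is concave for $x\ge0$, so~\eqref{marchaud} gives
\[
\partial_t^\alpha(p-p(0))\ge-b(x)\partial_t^\alpha x-\partial_t^\alpha y=-(1+b(x)^2)p\ge-2p .
\]
Therefore
\begin{equation}\label{plower}
p(t)\ge p(0)E_\alpha(-2t^\alpha)\gtrsim(1+t^\alpha)^{-1}.
\end{equation}
Also $z(x)-x\ge p$, and $z(x)-x$ vanishes at $x=1$. Hence neither $p=0$ nor $x=1$ is reached in finite time. The solution is global, with $0\le x<1$ and $x\le y<z(x)\le\frac85$.

The polynomial $\omega(x)=b(x)z(x)-x$ satisfies
\[
\omega(1)=\omega'(1)=0,\qquad\omega''(x)=x^2\Big(6(1-x)+\frac{18}5(1-x^5)\Big).
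\]
Thus $0<\omega(x)\lesssim(1-x)^3$ on $[0,1)$. By Theorem~\ref{main}, whose proof is independent of this section, $u$ converges to a point of the graph of $z$. Relation~\eqref{select} with $Y=(1,-b(x))$ shows that $\omega$ vanishes there, so the limit is $(1,1)$.

Let $h=1-b(x)\sim1-x$. By~\eqref{xy},
\begin{equation}\label{mean}
\frac{g_\alpha*(hp)}{g_\alpha*p}=1-\frac xy\le1-\frac x{z(x)}=h+\frac{\omega(x)}{z(x)}\le h+Ch^3 .
\end{equation}
The left hand side is a weighted mean of $h$ over $(0,t)$. For $t\ge1$ the interval $(0,t/2)$ has weight at least $c>0$, by~\eqref{plower} and $y\le\frac85$. Let $m(t)=\min_{[0,t]}h>0$. We claim that
\[
m(t/2)-m(t)\lesssim m(t)^3,\qquad t\ge2 .
\]
Let $t'\le t$ satisfy $h(t')=m(t)$. If $t'\le t/2$, there is nothing to prove. Otherwise~\eqref{mean} at $t'$ gives $c\,(m(t'/2)-m(t))\le Cm(t)^3$, and $m(t/2)\le m(t'/2)$. This proves the claim. It implies $m(t)^{-2}-m(t/2)^{-2}\lesssim1$, and iteration gives $m(t)^{-2}\lesssim\log t$.
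\end{proof}

\section{Convergence to equilibrium}

We first prove~\eqref{second} in finite dimensions. A set or map is called definable if it is globally subanalytic. This class contains the restrictions of analytic functions to closed balls and is closed under first order definitions. We use the following standard facts, see~\cite{DM}.
\begin{itemize}
\item[(D1)] A definable subset of $\R$ is a finite union of points and intervals. A definable family of nonempty sets has a definable selection.
\item[(D2)] For a definable function of $(\eps,\tau)\in\R^2$ there is a number $n_0$ such that, for each $\eps$, the function is $C^1$ and monotone in $\tau$ on the intervals left after removing at most $n_0$ points.
\item[(D3)] A bounded definable function of $c\in(0,c_0)$ is given, for small $c$, by a convergent power series in $c^{1/j}$ for some integer $j\ge1$.
\end{itemize}

\begin{lemma}\label{finite}
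Let $e$ and $Q$ be real analytic near $0\in\R^n$. There is $\delta\in(0,1)$ such that, for $x$ near $0$ and all $\lambda>0$,
\[
|Q(x)-Q(0)|\lesssim|\lambda^{-1}\nabla e(x)+\nabla Q(x)|^{1+\delta}+\lambda^\delta .
\]
\end{lemma}

The first step of the proof is an instance of the principle that limits of subanalytic Lagrangian sets are isotropic, cf.~\cite{KS}. The second is the argument with a curve of least slope, as in~\cite{Ku}.

\begin{proof}
Assume that $e(0)=Q(0)=0$. By the {\L}ojasiewicz inequality~\cite{Lo}, there are $\beta\in(0,1)$ and a closed ball $B$ about $0$ on which $|e|\lesssim|\nabla e|^{1+\beta}$. Put
\begin{align*}
\Sigma&=\{(x,\xi,\lambda):\ x\in B,\ |\xi|\le1,\ 0<\lambda\le1,\ \xi=\lambda^{-1}\nabla e(x)+\nabla Q(x)\},\\
\Sigma_0&=\{(x,\xi):\ (x,\xi,0)\in\overline\Sigma\}.
\end{align*}
Both sets are definable, and $\Sigma_0$ is compact. On $\Sigma$ we have $|\nabla e|\lesssim\lambda$, and hence
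\begin{equation}\label{esmall}
|e(x)|\lesssim\lambda^{1+\beta}.
\end{equation}
Since $Q$ is bounded, it suffices to prove the assertion for points of $\Sigma$ with small $\lambda$. In particular, we may assume that $\Sigma_0\ne\emptyset$.

\medskip\noindent\textbf{Curves in $\Sigma_0$.}
We show that every definable $C^1$ curve $(x,\xi)\colon[\tau_0,\tau_1]\to\Sigma_0$ satisfies
\begin{equation}\label{chain}
Q(x(\tau_1))-Q(x(\tau_0))=\int_{\tau_0}^{\tau_1}\xi\cdot x'\,d\tau .
\end{equation}
By (D1) choose $(x^\eps(\tau),\xi^\eps(\tau),\lambda^\eps(\tau))\in\Sigma$ within distance $\eps$ of $(x(\tau),\xi(\tau),0)$, definably in $(\eps,\tau)$. By (D2), $[\tau_0,\tau_1]$ splits into finitely many points and open intervals $J$, their number being bounded independently of $\eps$, such that all coordinates are $C^1$ and monotone on each $J$. There
\[
\frac d{d\tau}\Big(\frac{e(x^\eps)}{\lambda^\eps}+Q(x^\eps)\Big)=\xi^\eps\cdot(x^\eps)'-\frac{e(x^\eps)}{(\lambda^\eps)^2}(\lambda^\eps)' .
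\]
By~\eqref{esmall}, the function being differentiated is $Q(x)+O(\eps^\beta)$. The integral of the last term over $J$ is $O(\eps^\beta)$, by~\eqref{esmall} and the monotonicity of $\lambda^\eps$. The length of $x^\eps|_J$ is bounded, so
\[
\int_J\xi^\eps\cdot(x^\eps)'=\int_J\xi\cdot(x^\eps)'+O(\eps)=\int_J\xi\cdot x'+O(\eps),
\]
where the second equality follows by integrating by parts. Summing over $J$ and letting $\eps\to0$ gives~\eqref{chain}.

\medskip\noindent\textbf{The inequality on $\Sigma_0$.}
We show that, for some $c_0,\delta>0$,
\begin{equation}\label{onS0}
|Q(x)|\lesssim|\xi|^{1+\delta}\quad\text{if $(x,\xi)\in\Sigma_0$ and $|Q(x)|\le c_0$}.
\end{equation}
We treat positive values of $Q$; negative values are handled in the same way. For small $c_0$, the set of values of $Q$ on $\Sigma_0$ either misses $(0,c_0]$ or contains it. In the second case choose definably a point $(x(c),\xi(c))$ which minimizes $|\xi|$ on $\Sigma_0\cap\{Q=c\}$. After decreasing $c_0$, (D3) shows that this curve is $C^1$ and that $|x'(c)|\lesssim c^{-1/(1+\delta)}$ for some $\delta\in(0,1)$. By~\eqref{chain}, $\xi(c)\cdot x'(c)=1$. Hence $|\xi(c)|\gtrsim c^{1/(1+\delta)}$, which is~\eqref{onS0}.

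\medskip\noindent\textbf{The inequality on $\Sigma$.}
The supremum of $\operatorname{dist}((x,\xi),\Sigma_0)$ over all $(x,\xi,\lambda')\in\Sigma$ with $\lambda'\le\lambda$ is a definable function of $\lambda$. By compactness it tends to zero with $\lambda$. By (D3) it is $O(\lambda^\delta)$, after decreasing $\delta$. If $x$ and $\lambda$ are small, then~\eqref{onS0} applies at a point of $\Sigma_0$ nearest to $(x,\xi)$, and we obtain
\[
|Q(x)|\lesssim(|\xi|+\lambda^\delta)^{1+\delta}+\lambda^\delta\lesssim|\xi|^{1+\delta}+\lambda^\delta .\qedhere
\]
\end{proof}

We pass to infinite dimensions by a Lyapunov--Schmidt reduction, as in~\cite{Ch,Si}. Since the gradient is divided by $\lambda$, we need the error in the reduced gradient to be quadratic.

\begin{proof}[Proof of Theorem~\ref{gradient}]
If $\E'(\phi)\ne0$, both right hand sides are bounded away from zero near $\phi$, uniformly in $\lambda$. So let $\phi$ be an equilibrium.

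By (E1) and the compactness of $V\subset H$, the operator $L=G'(\phi)$ extends to a self-adjoint Fredholm operator on $V$. Let $N$ be its kernel. Orthogonality refers to $V$, and $\Pi$ is the orthogonal projection onto $N$. We have $LX\subset X_1:=X\cap N^\perp$. Since $X$ is dense in $V$, the codimension of $X_1$ in $X$ is $\dim N$. The kernel of $L$ in $X$ is $N\cap X$, so the index condition in (E2) forces $N\subset X$ and $LX=X_1$. Thus $L$ is invertible both on $X_1$ and on $N^\perp$.

We apply the analytic implicit function theorem to $(I-\Pi)G$. It gives an analytic map $\Psi$ from a neighborhood of $0$ in $N$ to $X$ with $\Psi(0)=\phi$, $\Pi(\Psi(x)-\phi)=x$ and
\begin{equation}\label{manifold}
\E'(\Psi(x))y=0\quad\text{for all }y\in N^\perp .
\end{equation}
The functions $e=\E\circ\Psi$ and $Q=q\circ\Psi$ are analytic.

For $v$ near $\phi$ in $X$, put $x=\Pi(v-\phi)$ and $y=v-\Psi(x)\in X_1$. By~\eqref{manifold},
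\[
\E'(v)\tilde y=\int_0^1\E''(\Psi(x)+\tau y)[y,\tilde y]\,d\tau,\qquad\tilde y\in N^\perp .
\]
These forms are close to $\E''(\phi)$ in $\mathcal L(V,V^*)$. The invertibility of $L$ on $N^\perp$ and Taylor's formula therefore give
\begin{equation}\label{ysmall}
\|y\|_V\lesssim\|\E'(v)\|_*,\qquad|\E(v)-e(x)|\lesssim\|y\|_V^2 .
\end{equation}
Let $h\in N$ be a unit vector and $\tilde h=\Psi'(x)h$. Differentiating~\eqref{manifold} in $x$ shows that $\E''(\Psi(x))[y,\tilde h]=0$. The Lipschitz condition in (E1) and the symmetry of $\E'''$ give $|\E'''[y,y,\tilde h]|\lesssim\|\tilde h\|_X\|y\|_V^2$ near $\phi$. Hence, again by Taylor's formula,
\begin{equation}\label{quadratic}
|\E'(v)\tilde h-e'(x)h|\lesssim\|y\|_V^2 .
\end{equation}
In particular, $|\nabla e(x)|\lesssim\|\E'(v)\|_*$. Now~\eqref{first} follows from~\eqref{ysmall} and the {\L}ojasiewicz inequality for $e$.

For~\eqref{second} put $\xi=\lambda^{-1}\E'(v)+v-u_0$. We may assume that $\|\xi\|_*\le1$ and $\lambda\le1$. Then $\|y\|_V\lesssim\|\E'(v)\|_*\lesssim\lambda$. Since $Q'(x)h=(\Psi(x)-u_0,\tilde h)$, estimate~\eqref{quadratic} yields
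\[
|\lambda^{-1}\nabla e(x)+\nabla Q(x)|\lesssim\|\xi\|_*+\lambda,\qquad|q(v)-Q(x)|\lesssim\lambda .
\]
Lemma~\ref{finite} completes the proof. If $N=\{0\}$, the last estimate alone suffices.
\end{proof}

In the proof of the main theorem, \eqref{first} is used to make $\cL$ almost decreasing, and~\eqref{second} to show that $\bar u$ has finite length. Decaying errors are absorbed into the Lyapunov function, as is usual for asymptotically autonomous flows~\cite{HT}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be the closure in $X$ of the range of $u$. The function $W$ is nonincreasing and $W\ge\E(u)\ge\min_K\E$. We apply Lemma~\ref{energy} with $e_*=\lim_{t\to\infty}W(t)$, so that $\cL\ge0$. The left hand sides of~\eqref{first} and~\eqref{second} are bounded on $K$, so $\delta$ may be decreased whenever needed.

\medskip\noindent\textbf{The Lyapunov function.}
Cover the compact set $K\cap\{\E=e_*\}$ by finitely many neighborhoods from Theorem~\ref{gradient}. This gives $\sigma,\delta\in(0,1)$ such that $|\E(v)-e_*|\lesssim\|\E'(v)\|_*^{1+\delta}$ for all $v\in K$ with $|\E(v)-e_*|\le\sigma$. By Lemma~\ref{energy}(ii),
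\[
\|\E'(u)\|_*=k\,\|\xi-(u-u_0)\|_*\lesssim k(1+\sqrt D).
\]
Hence, a.e.,
\begin{equation}\label{P}
|P|\lesssim k^\delta(1+D)\quad\text{whenever}\quad|\E(u)-e_*|\le\sigma .
\end{equation}
For large $t$ we have $\E(u)\le W\le e_*+\sigma$, so either $P\le0$ or~\eqref{P} applies. Thus $\cL'\le\gamma(Ck^\delta-\frac\nu4D)$ for a.e.\ large $t$. Since $(k^{\delta/2})'=-\frac\delta2\gamma k^{\delta/2}$, it follows that
\begin{equation}\label{decrease}
-t\,(\cL+k^{\delta/2})'\gtrsim\Theta:=D+k^{\delta/2}\quad\text{for a.e.\ large }t .
\end{equation}
As $\cL\ge0$, the limit $a=\lim_{t\to\infty}\cL(t)$ exists. It does not depend on $\delta$. For large $t$ the function
\[
\cG=\cL-a+k^{\delta/2}
\]
is positive and decreases to zero.

\medskip\noindent\textbf{The gradient inequality for $\cG$.}
Cover $K\cap\{q=a\}$ in the same way and use~\eqref{second} with $\lambda=k(t)$. After decreasing $\sigma$ and $\delta$ we have, a.e.,
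\begin{equation}\label{qa}
|q(u)-a|\lesssim D^{(1+\delta)/2}+k^\delta\quad\text{whenever}\quad|q(u)-a|\le\sigma .
\end{equation}
We claim that
\begin{equation}\label{KL}
\cG\lesssim\Theta^{(1+\delta)/2}\quad\text{for a.e.\ large }t .
\end{equation}
This is clear if $\Theta\ge\sigma/2$. Otherwise $M\le D\le\sigma/2$, and $P=\cL-q(u)-M$ is bounded. Since $t$ is large, $|\E(u)-e_*|=k|P|\le\sigma$, and~\eqref{P} gives $|P|\lesssim k^\delta$. Then
\[
|q(u)-a|\le|\cL-a|+|P|+M\le\sigma,
\]
so~\eqref{qa} applies. We conclude that
\[
\cG\le|P|+|q(u)-a|+M+k^{\delta/2}\lesssim\Theta^{(1+\delta)/2}+\Theta\lesssim\Theta^{(1+\delta)/2}.
\]

\medskip\noindent\textbf{Convergence.}
Let $\theta=1/(1+\delta)\in(\frac12,1)$. By~\eqref{decrease} and~\eqref{KL},
\[
-t\,(\cG^{1-\theta})'\gtrsim\sqrt\Theta,\qquad-t\,\cG'\gtrsim\cG^{2\theta}.
\]
The second inequality gives $\cG\lesssim(\log t)^{-1/(2\theta-1)}$. The first one and Lemma~\ref{energy}(iii) give
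\[
\int_t^\infty\|\bar u'\|\,d\tau\lesssim\int_t^\infty\sqrt\Theta\,\frac{d\tau}\tau\lesssim\cG(t)^{1-\theta}.
\]
Hence $\bar u(t)$ has a limit $\phi$ in $H$. The other bound in Lemma~\ref{energy}(iii), together with~\eqref{decrease}, shows that $\|u(t)-\bar u(t)\|^2\lesssim\cG(t/2)$ for all large $t$. Therefore
\[
\|u(t)-\phi\|\lesssim\cG(t/2)^{1-\theta}\lesssim(\log t)^{-\delta/(1-\delta)}.
\]
Since $K$ is compact, $\phi\in X$ and $u(t)\to\phi$ in $X$.

Finally, $\|\xi\|^2/t$ is integrable at infinity, so $\xi(t_n)\to0$ in $H$ for some sequence $t_n\to\infty$. Along this sequence $\E'(u)=k(\xi-u+u_0)\to0$, so $\phi$ is an equilibrium. If $Y$ is as in the statement, then $(u-u_0,Y(u))=(\xi,Y(u))\to0$ along the same sequence. This is~\eqref{select}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pde}]
In both cases, testing with eigenfunctions of the Laplacian shows that our notion of solution agrees with the one given by the solution formula of Section~2.

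(a) Let $H=L^2(\Omega)$, let $A=I-\Delta$ with the given boundary condition, and put
\[
\E(v)=\int_\Omega\Big(\frac12|\nabla v|^2+F(v)\Big)dx,\qquad F'=f .
\]
Then $\E''(v)[h,h]=\int_\Omega(|\nabla h|^2+f'(v)h^2)\,dx$, so (E1) holds. We have $G(v)=v+A^{-1}(f(v)-v)$. The map $v\mapsto f(v)$ is analytic on $C(\overline\Omega)$, and $A^{-1}\colon C(\overline\Omega)\to X$ is compact. This gives (E2).

A bounded solution satisfies $u=Su_0+R*(u-f(u))$. We use~\eqref{smoothing} in $L^p(\Omega)$ with $\beta=\frac34$ and $p>2d$. It shows that $\{u(t):t\ge1\}$ is bounded in the domain of $A^{3/4}$, which is compactly embedded in $C^1(\overline\Omega)$ and hence in $X$. Theorem~\ref{main} applies.

For $f(u)=u^3-u$, boundedness is the maximum principle, cf.~\cite{DYZ}. Let $\ell=\max\{1,\|u_0\|_\infty\}$ and use the solution formula with $A=3\ell^2-\Delta$. Since $|3\ell^2s-f(s)|\le3\ell^3$ for $|s|\le\ell$, the Picard iterates stay bounded by $\ell$. They converge on every bounded time interval, and their limit lies in $C([0,\infty);X)$ by~\eqref{smoothing}.

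(b) Let $m$ be the mean of $u_0$ and write $u=m+v$. Let $B$ be the operator $-\Delta$ with Neumann conditions on the functions in $L^2(\Omega)$ of mean zero. Take $X=V=D(B^{1/2})$, and let $H$ be its completion in the norm $\|B^{-1/2}v\|_{L^2}$. The equation is~\eqref{flow} for
\[
\E(v)=\int_\Omega\Big(\frac12|\nabla v|^2+\frac14\big((m+v)^2-1\big)^2\Big)dx .
\]
Let $f_0(v)$ be the mean-free part of $(m+v)^3-(m+v)$. Since $d\le3$, this is a continuous polynomial map from $V$ to $L^2$. As $G(v)=v+B^{-1}f_0(v)$, condition (E2) holds. So does (E1), because $\E''(v)[h,h]\ge\|h\|_V^2-\|h\|_{L^2}^2$ and $\|h\|_{L^2}^2\le\|h\|_V\|h\|$.

With $A=B^2$ the equation takes the form $v=Sv_0-(BR)*f_0(v)$. By~\eqref{smoothing}, the norms of $B^{3/2}R$ and $B^{7/4}R$ as operators on $L^2$ are integrable over $(0,\infty)$. The first bound and the contraction principle give a unique solution, which continues as long as it is bounded in $V$. By Lemma~\ref{energy}(i), $\E(v)\le\E(v_0)$. Thus $v$ is global and $f_0(v)$ is bounded in $L^2$. The second bound shows that $\{v(t):t\ge1\}$ is bounded in $D(B^{3/4})$, which is compactly embedded in $V$. Theorem~\ref{main} applies again.
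\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~Attouch and R.~Cominetti, A dynamical approach to convex minimization coupling approximation with the steepest descent method, \emph{J. Differential Equations} 128 (1996), 519--540.

\bibitem{Ch} R.~Chill, On the {\L}ojasiewicz--Simon gradient inequality, \emph{J. Funct. Anal.} 201 (2003), 572--601.

\bibitem{CF} R.~Chill and E.~Fa\v{s}angov\'a, Convergence to steady states of solutions of semilinear evolutionary integral equations, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 321--342.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{Da} C.~M.~Dafermos, Asymptotic stability in viscoelasticity, \emph{Arch. Rational Mech. Anal.} 37 (1970), 297--308.

\bibitem{DKSZ} D.~Dier, J.~Kemppainen, J.~Siljander and R.~Zacher, On the parabolic Harnack inequality for non-local diffusion equations, \emph{Math. Z.} 295 (2020), 1751--1769.

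\bibitem{DM} L.~van den Dries and C.~Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{DYZ} Q.~Du, J.~Yang and Z.~Zhou, Time-fractional Allen--Cahn equations: analysis and numerical methods, \emph{J. Sci. Comput.} 85 (2020), Paper No.~42.

\bibitem{FKW} M.~Fritz, U.~Khristenko and B.~Wohlmuth, Equivalence between a time-fractional and an integer-order gradient flow: the memory effect reflected in the energy, \emph{Adv. Nonlinear Anal.} 12 (2023).

\bibitem{GW} C.~G.~Gal and M.~Warma, \emph{Fractional-in-Time Semilinear Parabolic Equations and Applications}, Springer, 2020.

\bibitem{HT} S.-Z.~Huang and P.~Tak\'a\v{c}, Convergence in gradient-like systems which are asymptotically autonomous and analytic, \emph{Nonlinear Anal.} 46 (2001), 675--698.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

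\bibitem{Ku} K.~Kurdyka, On gradients of functions definable in o-minimal structures, \emph{Ann. Inst. Fourier} 48 (1998), 769--783.

\bibitem{LL} L.~Li and J.-G.~Liu, A discretization of Caputo derivatives with application to time fractional SDEs and gradient flows, \emph{SIAM J. Numer. Anal.} 57 (2019), 2095--2120.

\bibitem{Lo} S.~{\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, Paris, 1963, 87--89.

\bibitem{PM} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{RZ} K.~Ryszewska and R.~Zacher, On the Harnack inequality for time-fractional and more general non-local in time subdiffusion equations, arXiv:2510.17992.

\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

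\bibitem{TYZ} T.~Tang, H.~Yu and T.~Zhou, On energy dissipation theory and numerical stability for time-fractional phase-field equations, \emph{SIAM J. Sci. Comput.} 41 (2019), A3757--A3778.

\bibitem{VZ08} V.~Vergara and R.~Zacher, Lyapunov functions and convergence to steady state for differential equations of fractional order, \emph{Math. Z.} 259 (2008), 287--309.

\bibitem{VZ17} V.~Vergara and R.~Zacher, Stability, instability, and blowup for time fractional and other nonlocal in time semilinear subdiffusion equations, \emph{J. Evol. Equ.} 17 (2017), 599--626.

\bibitem{Za} R.~Zacher, Time fractional diffusion equations: solution concepts, regularity and long-time behaviour, arXiv:1906.08503.

\end{thebibliography}

\end{document}
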